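\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Impossibility Results for the Generalized Russian Cards Problem with Any Number of Announcements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the generalized Russian cards problem, Alice, Bob and Cathy receive $a$, $b$ and $c$ cards from a deck of $n=a+b+c$. Alice and Bob must learn the deal by talking in public, while Cathy must remain unsure of the owner of every card outside her hand. Known bounds on $c$ limit the length of the conversation or assume a probabilistic notion of security. We give a bound that does neither: if $a,b\geq 2$ and $c\geq (a-1)(b-1)$, then the problem has no solution, however many announcements are made and however they are randomized. If $n>2ab$, then Alice and Bob cannot even agree on one bit of which Cathy is always unsure. The exponent in the second result is best possible, since we show that such a bit can be shared whenever $ab\geq n^{1+\varepsilon}$ and $n$ is large. Both impossibility results come from a property of the convex hulls of the possible hands that no announcement strategy can be sure to destroy. For equitable protocols we obtain the stronger necessary condition $c\leq (1+o(1))\,ab/\ln b$, where $a\leq b$.
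\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X$ be a deck of $n=a+b+c$ cards. In an \emph{$(a,b,c)$-deal}, the deck is divided at random into a hand $A$ of $a$ cards for Alice, a hand $B$ of $b$ cards for Bob, and a hand $C$ of $c$ cards for Cathy. Alice and Bob then make public announcements, following rules that Cathy knows. The \emph{generalized Russian cards problem} asks for rules under which they always learn each other's hands, while Cathy never learns who holds any card of $X\setminus C$. Swanson and Stinson~\cite{SS14} call such rules \emph{informative} and \emph{weakly $1$-secure}.

The basic question is which triples $(a,b,c)$ admit a solution. If Alice makes a single announcement and Bob replies by naming Cathy's hand, then it is necessary that $c\leq a-2$~\cite{AAADH05,SS14}. This limitation disappears in longer conversations. Three announcements solve the case $(4,4,2)$, which two do not~\cite{DS11}, and four announcements solve cases in which $c$ is of order $a^2$ and $b$ is much larger~\cite{CDFS13}. One may therefore ask whether a sufficiently long conversation can cope with an arbitrarily large hand for Cathy.

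We show that it cannot. The difficulty is that weak security is a statement about what Cathy considers possible. She is allowed to be almost certain of the deal, so a weakly secure protocol need not leave her with any appreciable entropy. The usual information-theoretic bounds on secret key agreement therefore do not apply, and we use a geometric argument in their place.

\subsection{Overview of Contributions}

Our results are the following.

\begin{itemize}
\item We prove that, if $a,b\geq 2$, an informative and weakly $1$-secure protocol of any length can exist only when
\[ c<(a-1)(b-1). \]
If this inequality fails, then every informative protocol has an execution in which Cathy learns all but at most one of the cards of Alice, or all but at most one of the cards of Bob. If $n>2ab$, there is an execution in which she learns the entire deal (Theorem~\ref{thm:main}). We know of no earlier bound on $c$ that holds for general $a$ and $b$ and for all protocols.

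\item We prove that, if $n>ab$, a weakly secure key takes at most $n/(n-ab)$ values (Theorem~\ref{thm:key}). In particular, no secret bit can be shared if $n>2ab$. A bound of this kind was known for perfectly secure keys~\cite{FW96}.

\item We show that the bound on keys is exact when $a=1$ (Corollary~\ref{cor:one}), and that it has the correct exponent in general: a weakly secure bit can be shared if $ab\geq n^{1+\varepsilon}$ and $n$ is large (Theorem~\ref{thm:bit}). For $a=b$, the largest deck allowing a secret bit therefore has size $a^{2-o(1)}$.

\item For \emph{equitable} protocols, which include the deterministic ones, we improve the bound on $c$ by a logarithmic factor, and by a power of $b$ when $a$ is fixed (Corollary~\ref{cor:equitable}).
\end{itemize}

The protocol of Theorem~\ref{thm:bit} reveals some cards. We do not determine the order of the largest $c$ for which the Russian cards problem itself is solvable.

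\subsection{Preliminary Notation and Examples}

Throughout, $a,b\geq 1$, and $\binom{X}{t}$ is the family of $t$-subsets of $X$. A \emph{position} is a pair $(\A,\B)$ of nonempty families $\A\subseteq\binom{X}{a}$ and $\B\subseteq\binom{X}{b}$. It records the hands that are consistent with what each player has said. A \emph{deal in} $(\A,\B)$ is a pair $(A,B)\in\A\times\B$ with $A\cap B=\emptyset$.

\begin{definition}
\label{def:protocol}
A \emph{protocol} is a finite rooted tree whose nodes are labelled by positions, the root being labelled $\bigl(\binom{X}{a},\binom{X}{b}\bigr)$. Each internal node has a \emph{speaker}. If Alice speaks at $(\A,\B)$, then the children are labelled $(\A_1,\B),\dots,(\A_m,\B)$, where $\A_1\cup\dots\cup\A_m=\A$. When she holds $A$, she announces a random index $i$ with $A\in\A_i$, and each such index has positive probability. Nodes at which Bob speaks are defined symmetrically.
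\end{definition}

There is no restriction on the depth of the tree, and the announcements $\A_i$ may overlap.

\begin{remark}
Every finite exchange of public messages between players who use private randomness has this form. Given the messages so far, let $\A$ consist of the hands with which Alice could have sent her messages, and define $\B$ in the same way. Since the players randomize independently, the deals consistent with the messages are exactly the deals in $(\A,\B)$. The rules might give no instruction for hands that belong to no such deal. We collect those hands into one further announcement, which is never made, and which leads to a leaf containing no deal.
\end{remark}

For a leaf $v$ labelled $(\A,\B)$ and a hand $C\in\binom{X}{c}$, put
\[ \PP(C,v)=\{A\in\A : A\cap C=\emptyset \text{ and } X\setminus(A\cup C)\in\B\}. \]
These are the hands that Cathy considers possible for Alice when she holds $C$ and the conversation ends at $v$. This event can occur precisely when $\PP(C,v)\neq\emptyset$.

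\begin{definition}
\mbox{}
\begin{enumerate}
\item A protocol is \emph{informative} if, at every leaf $(\A,\B)$, each hand of $\B$ is disjoint from at most one hand of $\A$.
\item A protocol is \emph{weakly $1$-secure} if, whenever $\PP(C,v)\neq\emptyset$, each card of $X\setminus C$ lies in some but not all of the hands in $\PP(C,v)$.
\end{enumerate}
\end{definition}

As in~\cite{SS14}, we only ask that Bob learn the deal, since he can then inform Alice by naming Cathy's hand. We also consider the more modest goal of agreeing on a key.

\begin{definition}
An \emph{$N$-valued key protocol} is a protocol together with, at each leaf $(\A,\B)$, maps $\kappa_A:\A\to\{1,\dots,N\}$ and $\kappa_B:\B\to\{1,\dots,N\}$ that agree on every deal in the leaf. Their common value is the \emph{key} of the deal. The key is \emph{weakly secure} if, for every deal $(A,B)$ in a leaf and every $k\in\{1,\dots,N\}$, the same leaf contains a deal $(A',B')$ with key $k$ such that $A'\cup B'=A\cup B$.
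\end{definition}

Nothing is gained by letting the key depend on private randomness. Given the deal and the messages, the two players' outputs are independent, so they are constant if they always agree.

\begin{example}
The strategies of~\cite{SS14} are the protocols in which Alice speaks at the root and every child is a leaf. For a $(3,3,1)$-deal, taking the $\A_i$ to be all the Steiner triple systems on $X$ gives an informative and weakly $1$-secure protocol.
\end{example}

\begin{example}
\label{ex:overlap}
If the $\A_i$ partition $\A$, then the proportion of disjoint pairs in some $\A_i\times\B$ is at least as large as in $\A\times\B$. This fails when announcements overlap. Let $a=b=1$, $\A=\{\{1\},\{2\},\{3\}\}$ and $\B=\{\{3\}\}$. The announcements $\{\{1\},\{3\}\}$ and $\{\{2\},\{3\}\}$ both lower the proportion from $2/3$ to $1/2$. Thus we cannot follow a general protocol simply by counting disjoint pairs.
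\end{example}

\subsection{Organization of the Paper}

Section~\ref{sec:sparse} introduces sparse positions and shows that every protocol has a sparse leaf. We apply this to keys in Section~\ref{sec:keys} and to the Russian cards problem in Section~\ref{sec:russian}. Section~\ref{sec:bit} gives the protocol for sharing a bit. We discuss earlier work in Section~\ref{sec:related} and open problems in Section~\ref{sec:conclusion}.

\section{Sparse Positions}
\label{sec:sparse}

We identify a hand with its characteristic vector in $\mathbb{R}^X$, so that $\ip{A}{B}=|A\cap B|$. The convex hull $\conv\A$ is the set of means of probability distributions on $\A$. If $A$ and $B$ are drawn \emph{independently}, with means $p$ and $q$, then $\ip{p}{q}$ is the expected value of $|A\cap B|$.

Cathy's hand tells her the vector $A+B$, but not how it divides between Alice and Bob. This suggests looking at all the ways of dividing a given vector.

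\begin{definition}
A \emph{splitting} of $w\in\mathbb{R}^X$ in the position $(\A,\B)$ is a pair $(p,q)$ with $p\in\conv\A$, $q\in\conv\B$ and $p+q=w$. The position is \emph{$\theta$-sparse} if there is a vector $w$, called a \emph{witness}, that has at least one splitting, and all of whose splittings satisfy $\ip{p}{q}\leq\theta$.
\end{definition}

\begin{lemma}
\label{lem:root}
The position $\bigl(\binom{X}{a},\binom{X}{b}\bigr)$ is $(ab/n)$-sparse.
\end{lemma}

\begin{proof}
Let every coordinate of $w$ equal $(a+b)/n$. The means of the two uniform distributions form a splitting of $w$. In any splitting $(p,q)$, the coordinates of $p$ sum to $a$, so $\|p\|^2\geq a^2/n$. Hence
\[ \ip{p}{q}=\ip{p}{w}-\|p\|^2\leq\frac{a(a+b)}{n}-\frac{a^2}{n}=\frac{ab}{n}. \qedhere \]
\end{proof}

The next lemma is the main step. When announcements overlap, there are many ways to distribute Alice's share of the witness among them. We choose a way that has the least variance.

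\begin{lemma}
\label{lem:step}
Suppose that $(\A,\B)$ is $\theta$-sparse and that $\A=\A_1\cup\dots\cup\A_m$, where each $\A_i$ is nonempty. Then $(\A_i,\B)$ is $\theta$-sparse for some $i$. The same holds with the roles of $\A$ and $\B$ exchanged.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first statement. Let $w$ be a witness for $(\A,\B)$. Given a probability vector $\lambda=(\lambda_1,\dots,\lambda_m)$ and vectors $z_1,\dots,z_m$, write
\[ \overline{z}=\sum_i\lambda_iz_i \qquad\text{and}\qquad \Var(z)=\sum_i\lambda_i\|z_i-\overline{z}\|^2. \]
A \emph{configuration} consists of a probability vector $\lambda$, points $p_i\in\conv\A_i$ for $1\leq i\leq m$, and a point $q\in\conv\B$, such that $\overline{p}+q=w$. Configurations exist, because $w$ has a splitting and the $\A_i$ cover $\A$. They form a compact set, so we may fix one for which $\Var(p)$ is minimum.

Suppose that no $(\A_i,\B)$ is $\theta$-sparse. The vector $p_i+q$ has a splitting in $(\A_i,\B)$ and is not a witness. Hence there are $p_i'\in\conv\A_i$ and $q_i'\in\conv\B$ such that
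\begin{equation}
\label{eq:bad}
p_i'+q_i'=p_i+q \qquad\text{and}\qquad \ip{p_i'}{q_i'}>\theta .
\end{equation}
Averaging with the weights $\lambda_i$ gives $\overline{p'}+\overline{q'}=w$, where $\overline{p'}\in\conv\A$ and $\overline{q'}\in\conv\B$. This has two consequences. First, $(\overline{p'},\overline{q'})$ is a splitting of the witness, so $\ip{\overline{p'}}{\overline{q'}}\leq\theta$. Second, $\lambda$, the points $p_i'$ and the point $\overline{q'}$ form a configuration, so $\Var(p')\geq\Var(p)$.

By (\ref{eq:bad}), we have $p_i-\overline{p}=(p_i'-\overline{p'})+(q_i'-\overline{q'})$. Taking squared norms and averaging, we get
\[ \Var(p)=\Var(p')+\Var(q')+2\Bigl(\sum_i\lambda_i\ip{p_i'}{q_i'}-\ip{\overline{p'}}{\overline{q'}}\Bigr). \]
Since $\Var(p')\geq\Var(p)$ and $\Var(q')\geq0$, it follows that
\[ \sum_i\lambda_i\ip{p_i'}{q_i'}\leq\ip{\overline{p'}}{\overline{q'}}\leq\theta . \]
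This contradicts (\ref{eq:bad}).
\end{proof}

Lemma~\ref{lem:step} loses nothing in the value of $\theta$, so the length of the conversation plays no part in what follows.

\begin{theorem}
\label{thm:leaf}
Every protocol has an $(ab/n)$-sparse leaf.
\end{theorem}

\begin{proof}
The root is $(ab/n)$-sparse by Lemma~\ref{lem:root}. Every $(ab/n)$-sparse internal node has an $(ab/n)$-sparse child by Lemma~\ref{lem:step}, and the tree is finite.
\end{proof}

\section{Weakly Secure Keys}
\label{sec:keys}

We now show that a secure leaf cannot be very sparse. Replacing a deal by another one that Cathy cannot distinguish from it leaves $A+B$ unchanged. We use such replacements to pass from an arbitrary splitting to one in which no key is too likely.

\begin{lemma}
\label{lem:keyleaf}
If a leaf of a weakly secure $N$-valued key protocol is $\theta$-sparse, then $\theta\geq1-1/N$.
\end{lemma}

\begin{proof}
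Let $w$ be a witness for the leaf $(\A,\B)$. Consider the pairs $(P,Q)$ of probability distributions on $\A$ and $\B$ whose means sum to $w$. These pairs form a nonempty compact set. For $1\leq k\leq N$, put
\[ P_k=P(\kappa_A=k),\qquad Q_k=Q(\kappa_B=k),\qquad m_k=P_k+Q_k, \]
so that $\sum_k m_k=2$. Choose $(P,Q)$ to minimize $\sum_k m_k^2$.

Call $k$ \emph{active} if some deal $(A,B)$ with key $k$ has $P(A)>0$ and $Q(B)>0$. Suppose that $k$ is active, and let $k'\neq k$. By weak security, the leaf contains a deal $(A',B')$ with key $k'$ and $A'+B'=A+B$. For small $\delta>0$, move probability $\delta$ from $A$ to $A'$ and from $B$ to $B'$. The means still sum to $w$, while $m_k$ falls by $2\delta$ and $m_{k'}$ rises by $2\delta$. Minimality therefore gives $m_k\leq m_{k'}$. As $k'$ was arbitrary, every active $k$ satisfies $m_k\leq2/N$, and hence $P_kQ_k\leq1/N^2$.

Draw $A$ from $P$ and $B$ from $Q$ independently. If they are disjoint, then they form a deal, whose key is active. The probability that they are disjoint is thus at most
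\[ \sum_{k\text{ active}}P_kQ_k\leq\frac1N . \]
So the expected value of $|A\cap B|$ is at least $1-1/N$. It is at most $\theta$, because $w$ is a witness.
\end{proof}

\begin{theorem}
\label{thm:key}
Suppose that $n>ab$ and that a weakly secure $N$-valued key protocol exists. Then
\[ N\leq\frac{n}{n-ab}. \]
In particular, if $n>2ab$, then Alice and Bob cannot share a weakly secure bit.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:leaf} and Lemma~\ref{lem:keyleaf} give $ab/n\geq1-1/N$.
\end{proof}

When Alice has one card, this bound is attained by a simple protocol of the type used in~\cite{FPR91,FW93}.

\begin{corollary}
\label{cor:one}
For a $(1,b,c)$-deal, a weakly secure $N$-valued key protocol exists if and only if $N\leq n/(c+1)$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:key}, since $n-ab=c+1$. Conversely, if $N\leq n/(c+1)$, then $b\geq(N-1)(c+1)$. Bob can therefore announce $c+1$ disjoint $N$-sets, each containing exactly one card that is not his. Alice names the set containing her card, and the key is the rank of her card in that set. Exchanging her card with any other card of the set gives a deal consistent with the same announcements.
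\end{proof}

\section{Simultaneously Informative and Secure Protocols}
\label{sec:russian}

\subsection{Arbitrary Protocols}

Consider an informative protocol and a leaf $v$ labelled $(\A,\B)$. For each $C$ with $\PP(C,v)\neq\emptyset$, define
\[ \B_C=\{X\setminus(A\cup C) : A\in\PP(C,v)\}. \]
Let $\B_*$ consist of the hands of $\B$ that meet every hand of $\A$. These families cover $\B$, so Bob can announce which of them contains his hand, omitting $\B_*$ if it is empty. Adding this announcement at every leaf gives the \emph{completion} of the protocol. In an actual execution, it amounts to Bob naming Cathy's hand.

\begin{lemma}
\label{lem:far}
With the notation above, suppose that $(\A,\B_C)$ is $\theta$-sparse for some $\theta<1$. Then $|A_1\setminus A_2|\leq1$ for all $A_1,A_2\in\PP(C,v)$.
\end{lemma}

\begin{proof}
Suppose that $|A_1\setminus A_2|\geq2$. Put $U=X\setminus C$ and $B_i=U\setminus A_i$ for $i=1,2$, and let
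\[ f=\tfrac12(A_1+A_2),\qquad g=\tfrac12(B_1+B_2). \]
Then $f+g=U$. Since the protocol is informative, a hand $B\in\B_C$ meets every hand of $\A$ other than $U\setminus B$. Also $|A_1\cap B_2|=|A_2\cap B_1|\geq2$. It follows that
\begin{equation}
\label{eq:fg}
\ip{A}{g}\geq1\ \text{ for all }A\in\A,\qquad \ip{f}{B}\geq1\ \text{ for all }B\in\B_C .
\end{equation}

Let $w$ be a witness, and let $P$ and $Q$ be distributions on $\A$ and $\B_C$ whose means sum to $w$. For each deal $(A,B)$ in $(\A,\B_C)$, remove the mass $\min\{P(A),Q(B)\}$ from both $A$ and $B$. Different deals in this position have no hand in common, so these removals do not interfere. Let $\mu$ be the total mass removed from each distribution. Write the remainders as $(1-\mu)P_0$ and $(1-\mu)Q_0$, where $P_0$ and $Q_0$ are distributions with means $p_0$ and $q_0$. (If $\mu=1$, omit all terms involving them.) No hand in the support of $P_0$ is disjoint from a hand in the support of $Q_0$, so $\ip{p_0}{q_0}\geq1$.

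Every deal in the position satisfies $A+B=U=f+g$. Hence
\[ p=\mu f+(1-\mu)p_0,\qquad q=\mu g+(1-\mu)q_0 \]
is a splitting of $w$. Now $\ip{p}{q}$ is a convex combination of $\ip{f}{g}$, $\ip{f}{q_0}$, $\ip{p_0}{g}$ and $\ip{p_0}{q_0}$. The first three are at least $1$ by (\ref{eq:fg}), and we have seen that the last is at least $1$. Thus $\ip{p}{q}\geq1>\theta$, a contradiction.
\end{proof}

We also need the standard description of the cliques of a Johnson graph.

\begin{lemma}
\label{lem:clique}
Let $\mathcal{F}$ be a nonempty family of $a$-sets such that $|A\setminus A'|\leq1$ for all $A,A'\in\mathcal{F}$. Then the members of $\mathcal{F}$ all contain a common $(a-1)$-set, or all lie in a common $(a+1)$-set.
\end{lemma}

\begin{proof}
We may assume that $\mathcal{F}$ has distinct members $A_1$ and $A_2$. Put $I=A_1\cap A_2$ and $J=A_1\cup A_2$. A member that omits a point $x\in I$ contains all other points of $A_1$ and $A_2$, so it equals $J\setminus\{x\}$. Every other member contains $I$. If the conclusion fails, then $\mathcal{F}$ contains both a set $J\setminus\{x\}$ with $x\in I$ and a set $I\cup\{z\}$ with $z\notin J$. The first omits the two points $x$ and $z$ of the second, a contradiction.
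\end{proof}

We can now prove our main result.

\begin{theorem}
\label{thm:main}
Consider an informative protocol, of any length, for an $(a,b,c)$-deal.
\begin{enumerate}
\item If $c\geq(a-1)(b-1)$, then in some execution Cathy learns $a-1$ of Alice's cards or $b-1$ of Bob's cards. In particular, if $a,b\geq2$, the protocol is not weakly $1$-secure.
\item If $n>2ab$, then in some execution Cathy learns the entire deal.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequality $c\geq(a-1)(b-1)$ is equivalent to $n>ab$. By Theorem~\ref{thm:leaf}, the completion then has a leaf that is $\theta$-sparse with $\theta=ab/n<1$. This leaf is not of the form $(\A,\B_*)$, because there all pairs of hands intersect and every splitting has $\ip{p}{q}\geq1$. So it is of the form $(\A,\B_C)$, below a leaf $v$ of the original protocol with $\PP(C,v)\neq\emptyset$.

By Lemmas~\ref{lem:far} and~\ref{lem:clique}, the hands in $\PP(C,v)$ all contain a common $(a-1)$-set $I$, or all lie in a common $(a+1)$-subset $J$ of $X\setminus C$. In the first case, Cathy knows that Alice holds $I$. In the second, she knows that Bob holds the $b-1$ cards of $X\setminus(C\cup J)$. This proves the first statement.

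For the second, suppose that every nonempty set $\PP(C,v)$ has at least two members. In each leaf $(\A,\B_C)$ of the completion, choose one deal, give its two hands the key $1$, and give all other hands the key $2$. Assign keys arbitrarily in the leaves $(\A,\B_*)$. This is a weakly secure $2$-valued key protocol, so $n\leq2ab$ by Theorem~\ref{thm:key}.
\end{proof}

\begin{example}
No protocol solves the problem for a $(2,2,c)$-deal with $c\geq1$, for a $(3,3,c)$-deal with $c\geq4$, or for a $(3,b,c)$-deal with $b\geq2$ and $c\geq2b-2$.
\end{example}

\begin{remark}
The second statement also applies to teams of more than two players (compare~\cite{FG16}). Suppose that Alice's teammates hold $b$ cards in total and must learn her hand. Bob can divide his hand at random and play all of their parts. Hence, if $n>2ab$, Cathy learns Alice's whole hand in some execution.
\end{remark}

\subsection{Equitable Protocols}

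We extend the equitable strategies of~\cite{SS14} as follows. A protocol is \emph{equitable} if, at each internal node, the speaker chooses uniformly among the permitted announcements, and their number is the same for all of the speaker's hands that belong to a deal at that node. For these protocols we can argue by counting, in the manner of Fischer and Wright~\cite{FW96}.

\begin{theorem}
\label{thm:equitable}
If an equitable protocol is informative and weakly $1$-secure, then
\[ \binom{n}{a}\Big/\binom{a+c}{a}\geq\frac{n}{\min\{a,b\}}. \]
\end{theorem}

\begin{proof}
The tree of Definition~\ref{def:protocol} can be followed with any pair of hands, disjoint or not. Since the protocol is equitable, for each leaf $v$ there is a number $\rho_v$ with the following property: if $A$ and $B$ each belong to some deal in $v$, then the pair $(A,B)$ reaches $v$ with probability $\rho_v$.

Fix $v$ and $C$. For $A,A'\in\PP(C,v)$, the hand $B'=X\setminus(A'\cup C)$ satisfies $|A\cap B'|=|A\setminus A'|$. By weak $1$-security, each card of $A$ is missing from some $A'$, and each card of $B'$ lies in some $A$. Therefore
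\[ \sum_{A,A'\in\PP(C,v)}|A\setminus A'|\geq\max\{a,b\}\,|\PP(C,v)|. \]
For a fixed leaf, $B'$ determines $A'$ and $C$, because the protocol is informative. So no pair $(A,B')$ is counted twice as $C$ varies. Summing over $v$ and $C$ with weights $\rho_v$, we obtain
\[ \sum_{A\in\binom{X}{a}}\sum_{B\in\binom{X}{b}}|A\cap B|\geq\max\{a,b\}\sum_v\rho_v\sum_C|\PP(C,v)|. \]
The left side equals $\binom{n}{a}\binom{n}{b}\,ab/n$. The double sum on the right is the total number of deals, which is $\binom{n}{b}\binom{a+c}{a}$. The result follows.
\end{proof}

\begin{corollary}
\label{cor:equitable}
Suppose that $a\leq b$ and that an equitable, informative and weakly $1$-secure protocol exists. Then
\[ c\leq\frac{b}{(n/a)^{1/a}-1}\leq\frac{ab}{\ln(n/a)}. \]
Consequently $c\leq(1+o(1))\,ab/\ln b$ as $b\to\infty$, and $c=O(b^{1-1/a})$ for fixed $a$.
\end{corollary}

\begin{proof}
We may assume that $c\geq1$. By Theorem~\ref{thm:equitable},
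\[ \frac na\leq\prod_{i=1}^{a}\frac{b+c+i}{c+i}\leq\Bigl(1+\frac bc\Bigr)^a . \]
This gives the first inequality, and hence the bound for fixed $a$. The second inequality follows from $e^x-1\geq x$. Finally, if $c>ab/\ln b$, then $n/a>b/\ln b$, and so $c\leq ab/(\ln b-\ln\ln b)$.
\end{proof}

\section{A Protocol for Sharing a Bit}
\label{sec:bit}

In this section we show that the exponent in Theorem~\ref{thm:key} cannot be improved. Fix $0<\varepsilon<1$, suppose that $ab\geq n^{1+\varepsilon}$, and let $n$ be large. Constants implicit in asymptotic notation may depend on $\varepsilon$. By symmetry we assume that $a\leq b$, so that
\[ a\geq n^{\varepsilon}\qquad\text{and}\qquad b\geq n^{1/2+\varepsilon/2}. \]

The players first form many small piles, each containing a distinguished card of Alice and a distinguished card of Bob. They repeatedly cut the piles in half, keeping a half if it contains both distinguished cards. For a typical deal, about half of the piles survive each cut. The protocol must succeed for every deal, so before each cut they run tests that either produce a key or guarantee that nearly half of the piles will survive.

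\subsection{An Encoding of Sets of Cards}

Let $h$ be the binary entropy function. Fix $\eta$ with $0<\eta\leq\varepsilon/24$ and $1-h(2\eta)>1/(1+\varepsilon/4)$, and put
\[ s=\lceil16/\varepsilon\rceil,\qquad t=\lceil n^{1/2+\varepsilon/4}\rceil,\qquad \ell=\lceil s\log_2n\rceil,\qquad M=\lceil(1+\varepsilon/4)\ell\rceil . \]

\begin{lemma}
\label{lem:code}
For large $n$, there is a map $\pi:\binom{X}{s}\to\mathbb{F}_2^M$ with the following properties.
\begin{enumerate}
\item The images of distinct sets are at Hamming distance greater than $2\eta M$.
\item For any disjoint $S\in\binom{X}{s}$ and $T\in\binom{X}{t}$, and any set $E$ of at most $M/2$ coordinates, there is an $s$-set $S'\subseteq T$ such that $\pi(S')$ and $\pi(S)$ agree on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gilbert--Varshamov bound~\cite{MS77} states that, for fixed $\delta<1/2$ and any fixed rate below $1-h(\delta)$, there are binary linear codes of at least that rate and of relative distance greater than $\delta$, for all large lengths. So there is a linear code of length $M$, dimension $\ell$ and minimum distance greater than $2\eta M$. Since $\binom{n}{s}\leq2^\ell$, we may let $\pi$ be a uniformly random injection into this code. The first property then holds.

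Fix $S$, $T$ and $E$, and condition on $\pi(S)$. At least $2^{\ell-M/2}-1\geq2^{\ell-M/2-1}$ other codewords agree with $\pi(S)$ on $E$. Exposing the images of the $s$-subsets of $T$ one at a time, we see that the probability that they all miss these codewords is at most
\[ \exp\Bigl(-\binom{t}{s}2^{-M/2-1}\Bigr). \]
Here $\binom{t}{s}=\Omega(n^{s(1/2+\varepsilon/4)})$ and $2^{M/2}=O(n^{s(1/2+\varepsilon/8)})$. As $s\varepsilon/8\geq2$, the probability is $\exp(-\Omega(n^2))$. There are at most $2^{2n+M}$ triples $(S,T,E)$, so the second property holds with positive probability.
\end{proof}

\subsection{Description of the Protocol}

Where the description leaves a player a choice, every option is taken with positive probability. Labellings, pairings and groupings are determined by fixed public rules.

\paragraph{Forming the piles.}
Alice privately chooses $\lfloor a/2\rfloor$ of her cards as \emph{working} cards, and Bob chooses $\lfloor b/2\rfloor$ of his. Their other cards are \emph{spare}. Alice announces a partition of $X$ into $\lfloor a/2\rfloor$ parts of size at most $m=\lceil n/\lfloor a/2\rfloor\rceil$, each containing exactly one of her working cards.

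Let $r_1\geq r_2\geq\cdots$ be the numbers of Bob's working cards in the parts. Since $\sum_{i\leq n}1/i\leq1+\ln n$, there is an index $k_0$ such that $r=r_{k_0}$ satisfies $k_0r\geq\lfloor b/2\rfloor/(1+\ln n)$. Bob chooses $k_0$ parts containing at least $r$ of his working cards, and privately marks $r$ such cards in each. He announces a partition of each chosen part into $r$ cells of size at most $\lceil m/r\rceil$, with one marked card in each cell. In each chosen part, Alice names the cell containing her working card.

The named cells are the \emph{piles}. Each contains one working card $x$ of Alice and one marked card $y$ of Bob. A pile has \emph{level} $j$ if its cards are labelled by distinct binary strings of length $j$. Initially the piles are given the least level $j_0$ with $2^{j_0}\geq\lceil m/r\rceil$. Since $1\leq r\leq m\leq n$, we have
\begin{equation}
\label{eq:start}
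2^{j_0}\leq\frac{4m}{r}\leq4n \qquad\text{and}\qquad \frac{k_0}{2^{j_0}}\geq\frac{k_0r}{4m}\geq n^{\varepsilon/2},
\end{equation}
where the last inequality holds for large $n$ because $k_0r/m=\Omega(ab/(n\log n))$.

A pile of level $1$ consists of $x$ and $y$ alone. If the players reach level $1$, they stop, and the key is the label of $x$ in the first pile. At any higher level they carry out a stage, as follows.

\paragraph{Blocks and comparisons.}
Call a pile \emph{good} if the labels of $x$ and $y$ have the same first bit, and \emph{bad} otherwise. This is the \emph{type} of the pile, and the players do not initially know it. A \emph{block} is a set of piles that are publicly known to have the same type. \emph{Alice's bit} for a block is the first bit of the label of $x$ in its first pile, and \emph{Bob's bit} is the first bit of the label of $y$ in that pile.

For a pair of blocks of equal size, let $\alpha$ be the sum modulo $2$ of Alice's two bits, and let $\beta$ be the sum of Bob's two bits. The blocks have the same type if and only if $\alpha=\beta$. To \emph{compare} the pair, the players announce $\alpha$ and $\beta$. If these agree, the two blocks are merged. Otherwise both are \emph{settled}, and exactly half of their piles are good. Blocks may also be \emph{dropped}. A block that is neither settled nor dropped is \emph{live}.

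\paragraph{Tests.}
A \emph{batch} consists of $M$ disjoint ordered pairs of live blocks, all of the same size. Let $\boldsymbol\alpha,\boldsymbol\beta\in\mathbb{F}_2^M$ be the vectors formed by the sums for these pairs, and put $\mathbf{d}=\boldsymbol\alpha+\boldsymbol\beta$. A \emph{test} of the batch has the following steps.
\begin{enumerate}
\item Alice chooses a set $S$ of $s$ of her spare cards that she has not used before. She announces $\mathbf{z}=\pi(S)+\boldsymbol\alpha$.
\item Bob finds the unique $s$-set $\widehat S$ such that $\pi(\widehat S)$ is within distance $\eta M$ of $\mathbf{z}+\boldsymbol\beta$, and takes $\widehat S=\emptyset$ if there is none. He chooses a set $T$ of $t$ of his spare cards that he has not used before, and announces the set $W=\widehat S\cup T$.
\item Alice says whether $S\subseteq W$. If not, the test \emph{fails}. The players compare all $M$ pairs, and the test ends.
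\item Otherwise the test \emph{passes}. Bob announces $\mathbf{d}$, and both players announce their bits for the second block of each pair. The types of all $2M$ blocks are now public. Let $E$ be the set of pairs whose first block is good.
\item If $|E|>M/2$, all $2M$ blocks are settled. If $|E|\leq M/2$, Alice chooses an $s$-set $S'\subseteq W\setminus S$ such that $\pi(S')$ and $\pi(S)$ agree on $E$, and announces the unordered pair $\{S,S'\}$. The protocol then stops, and the key indicates whether $S$ precedes $S'$ in a fixed order.
\end{enumerate}
Since $S\cap T=\emptyset$, the test passes if and only if $\widehat S=S$. Since $\mathbf{z}+\boldsymbol\beta=\pi(S)+\mathbf{d}$, this happens if and only if $\mathbf{d}$ has weight at most $\eta M$. In that case Bob knows $S$ and $\mathbf{d}$, and $W\setminus S=T$. The set $S'$ therefore exists by Lemma~\ref{lem:code}, and both players know the key.

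\paragraph{A stage.}
Put $R=\lceil\eta^{-1}\ln\eta^{-1}\rceil$ and $L=2^{R+1}M/\eta$, so that $L=O(\log n)$. A stage begins with $k\geq L$ piles of level $j\geq2$, each forming a block by itself. Let $g$ be the power of two with $L\leq k/g<2L$.

The stage starts with $\log_2g$ \emph{plain rounds}. In each, the live blocks are paired and compared, and an unpaired block is dropped. There follow $R$ \emph{testing rounds}. In each, the live blocks are grouped into batches, the fewer than $2M$ blocks left over are dropped, and each batch is tested. Between rounds, all live blocks have the same size, which doubles in each round.

If the protocol has not stopped, the players then announce the first bits of their labels in all $k$ piles. They discard the bad piles. In each good pile they keep the cards whose label begins with the announced bit, and delete that bit. This gives piles of level $j-1$.

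\subsection{Analysis of the Protocol}

\begin{lemma}
\label{lem:survive}
A stage that begins with $k$ piles and does not stop the protocol ends with at least $(1-3\eta)k/2$ piles.
\end{lemma}

\begin{proof}
Fewer than $g$ piles are dropped in the plain rounds, and at most $2Mg(2^R-1)$ in the testing rounds. The total is at most $2^{R+1}Mg=\eta Lg\leq\eta k$.

When a test fails, $\mathbf{d}$ has weight greater than $\eta M$, so more than a fraction $\eta$ of the batch is settled. When a test passes without stopping the protocol, the whole batch is settled. So at most $(1-\eta)^Rk\leq\eta k$ piles lie in live blocks after the last round. Hence at least $(1-2\eta)k$ piles are settled.

Half of the piles settled by a comparison are good. In a batch settled by a passed test, more than $M/2$ first blocks are good, and at most $\eta M$ pairs have blocks of different types. Thus more than $(1-\eta)M$ of its $2M$ blocks are good. The number of good piles is therefore at least $(1-2\eta)(1-\eta)k/2\geq(1-3\eta)k/2$.
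\end{proof}

\begin{lemma}
\label{lem:secure}
For every execution that produces a key, there is an execution with the same hand for Cathy, the same announcements and the opposite key.
\end{lemma}

\begin{proof}
To \emph{switch} a pile is to give $x$ to Bob and $y$ to Alice, each card taking over the role of the other. To switch a block is to switch all of its piles. Switching does not affect Cathy's hand. The announcements that formed the piles remain legal, since $x$ and $y$ lie in the same cell. Switching a pile of the current level also has no effect on earlier stages, since these used only leading bits in which the labels of $x$ and $y$ agree. If the protocol stops at level $1$, it therefore suffices to switch the first pile.

Now suppose that the protocol stops in a test. We first check that switching blocks of the final batch changes no earlier announcement of the current stage. These announcements are determined by the spare cards used in earlier tests, the bits of blocks settled by passed tests, and the sums $\alpha$ and $\beta$ of pairs that have been compared. Only the sums could be affected. A compared pair is either disjoint from a given live block or contained in it. In the latter case its two blocks have the same type, so switching changes both of a player's bits or neither. The sums are thus unchanged.

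Use the notation of the final test, and put $\mathbf{e}=\pi(S)+\pi(S')$. Switch the first block of each pair in the support of $\mathbf{e}$. These blocks are bad, because $\mathbf{e}$ vanishes on $E$. So $\boldsymbol\alpha$ and $\boldsymbol\beta$ become $\boldsymbol\alpha+\mathbf{e}$ and $\boldsymbol\beta+\mathbf{e}$, while $\mathbf{d}$ and the bits of the second blocks stay the same. In addition, give $S'$ to Alice and $S$ to Bob, as spare cards. These cards were not used before the final test, so this exchange affects no earlier announcement.

In the new deal, let Alice use $S'$ and let Bob use $W\setminus S'$ in the final test. Alice announces $\pi(S')+\boldsymbol\alpha+\mathbf{e}=\mathbf{z}$. Bob decodes $\mathbf{z}+\boldsymbol\beta+\mathbf{e}=\pi(S')+\mathbf{d}$ as $S'$, and announces $W$. The announcements in steps 3 and 4 are as before. In step 5 Alice may choose $S$, and so announce $\{S,S'\}$. The key is reversed.
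\end{proof}

\begin{theorem}
\label{thm:bit}
For every $\varepsilon>0$ there is an $n_0$ such that, if $n\geq n_0$ and $ab\geq n^{1+\varepsilon}$, then a weakly secure $2$-valued key protocol exists.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<1$. By Lemma~\ref{lem:secure}, it remains to check that the players do not run out of piles or of spare cards. We have $1-3\eta\geq2^{-6\eta}\geq2^{-\varepsilon/4}$. By Lemma~\ref{lem:survive} and (\ref{eq:start}), the number of piles is always at least
\[ \frac{k_0}{2^{j_0}}(1-3\eta)^{j_0}\geq n^{\varepsilon/2}(4n)^{-\varepsilon/4}, \]
which exceeds $L$ for large $n$. A testing round has fewer than $2L$ live blocks, so a stage has at most $RL/M=O(1)$ tests. There are $O(\log n)$ stages. Alice therefore uses $O(\log n)=o(a)$ spare cards, and Bob uses $O(t\log n)=o(b)$.
\end{proof}

Theorems~\ref{thm:key} and~\ref{thm:bit} together give the following.

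\begin{corollary}
When Alice and Bob hold $a$ cards each, the largest deck for which they can share a weakly secure bit has size at most $2a^2$ and at least $a^{2-o(1)}$.
\end{corollary}

\section{Discussion and Comparison with Related Work}
\label{sec:related}

Most work on the Russian cards problem concerns protocols with two announcements. Albert et al.~\cite{AAADH05} give necessary conditions and constructions from designs. Swanson and Stinson~\cite{SS14,SS14b} introduce the terminology of informative, equitable and weakly or perfectly secure strategies, and relate perfect security to $t$-designs. Further results on short protocols are due to Cyriac and Krishnan~\cite{CK08}, Cord\'on-Franco et al.~\cite{CDFS15} and Rajsbaum~\cite{R20}. The protocols of van Ditmarsch and Soler-Toscano~\cite{DS11} and of Cord\'on-Franco et al.~\cite{CDFS13} show that necessary conditions for two announcements need not hold for longer conversations. Theorem~\ref{thm:main} applies to the nondeterministic protocols defined in~\cite{CDFS13}, whatever their length.

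Fischer, Paterson and Rackoff~\cite{FPR91} studied the transmission of a secret bit using a deal of cards. Fischer and Wright~\cite{FW96} proved that a \emph{perfectly} secure key takes at most $\binom{n}{a}/\binom{a+c}{a}$ values. This is the reciprocal of the probability that two independent hands are disjoint, and we take the idea of considering independent hands from their work. Their argument needs every key to have substantial probability from Cathy's point of view, which weak security does not provide. Theorem~\ref{thm:key} shows that nearly the same obstruction to sharing a bit holds without this assumption. For large $a=b$, their bound excludes a perfectly secure bit when $n>(1+o(1))\,a^2/\ln2$, and ours excludes a weakly secure bit when $n>2a^2$. When $a=1$, the two bounds coincide. Secrecy that is judged only by what the eavesdropper knows for certain is also studied by Beaver, Haber and Winkler~\cite{BHW97}.

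Convexity in each player's beliefs separately is a familiar tool for analyzing long conversations; see Aumann and Hart~\cite{AH86} and Brody et al.~\cite{BJSW14}. There, beliefs evolve according to the probabilities used by the players. In Lemma~\ref{lem:step}, those probabilities are ignored. The distributions of both players are chosen afresh at each step, and only the sum of their means is constrained.

For $a=b=\beta n$, the transformation protocol of Fischer and Wright~\cite{FW93} gives a perfectly secure bit once $n$ is at least a constant multiple of $(1/\beta)^{2.71}$. This allows decks of size about $a^{1.58}$. Our piles and comparisons are modelled on their splitting and combining steps. The cancellation of blocks of different types comes from majority algorithms~\cite{FS82}, and masking a codeword with a noisy shared string is the code-offset method of~\cite{JW99}. The tests of Section~\ref{sec:bit} combine these ideas so that a long run of agreements in the comparisons can itself be used to obtain a key.

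\section{Conclusion and Open Problems}
\label{sec:conclusion}

We have shown that the generalized Russian cards problem with $a,b\geq2$ has no solution of any length when $c\geq(a-1)(b-1)$, and that no secret can be shared when $n>2ab$. The second bound has the correct exponent.

Several questions remain. The first is the true order of the largest $c$ for which an informative and weakly $1$-secure protocol exists. For $a=b$, is it $a^{2-o(1)}$, as it is for a single bit? The second is whether the logarithmic improvement of Corollary~\ref{cor:equitable} holds for all protocols. Our method gives nothing when $n\leq ab$, because a $\theta$-sparse position with $\theta\geq1$ need not contain a deal. For the same reason, we do not know whether the length of a weakly secure key is always within a constant factor of the Fischer--Wright bound. Finally, our protocols are finite. It would be interesting to know whether the same bounds hold for protocols that are only required to stop with probability one.

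\end{document}
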